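# Semisimple varieties of bounded residuated lattices are discriminator varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalski proved that every semisimple variety of bounded commutative integral residuated lattices is a discriminator variety. We prove this for all bounded residuated lattices, with no commutativity or integrality assumption, and give explicit equations in the integral case. An eight-element algebra shows that the theorem fails when the bounds are not in the signature. We also prove that an arbitrary variety of finite type is a discriminator variety if and only if it is arithmetical, semisimple, and has the congruence extension property. Both proofs build on Lávička and Přenosil's reading of semisimplicity as a law of the excluded middle.

## 1. Introduction

A variety is *semisimple* if its subdirectly irreducible members are simple. It is a *discriminator variety* if some term $d$ satisfies, in every subdirectly irreducible member,
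$$d(x,y,z)=z\ \text{ if }x=y,\qquad d(x,y,z)=x\ \text{ if }x\ne y .$$
Discriminator varieties are semisimple. The converse is known for varieties of:

- $\mathrm{FL_{ew}}$-algebras, that is, bounded commutative integral residuated lattices (Kowalski [9]);
- modal algebras of finite type (Kowalski and Kracht [10]);
- bounded weak-commutative residuated lattices with an S4-like modality (Takamura [14]);
- double Heyting algebras (Taylor [15]).

Lávička and Přenosil [11] extended the equational characterizations of [9] and [10] to bounded $\mathrm{FL_e}$-algebras and to modal Heyting algebras. Particular non-commutative semisimple varieties are also known to be discriminator varieties; see for example [8, Lemma 3.8].

The general results above rely on a description of principal congruences without parameters, that is, on a local deduction theorem. Non-commutative residuated lattices have no such description, and they lack the congruence extension property (CEP). To our knowledge, it has remained open whether Kowalski's theorem holds without commutativity, even for $\mathrm{FL_w}$-algebras (bounded integral residuated lattices). We settle this question.

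**Theorem A.** *A variety of bounded residuated lattices is semisimple if and only if it is a discriminator variety. This remains true if the signature also contains countably many constants and finitely many unary operations, each preserving binary meets or binary joins.*

In particular, the theorem covers all varieties of bounded FL-algebras. For $\mathrm{FL_w}$-algebras, with least element $0$, put
$$\neg x=x\backslash 0,\qquad {\sim}x=0/x,\qquad \Box x=x^2\wedge\neg\neg x\wedge{\sim}{\sim}x .$$

**Theorem B.** *A variety of $\mathrm{FL_w}$-algebras is semisimple if and only if, for some $n$, it satisfies*
$$\Box^{n}x\approx\Box^{n+1}x\qquad\text{and}\qquad x\vee\neg\Box^n x\approx 1 .$$

Without the bounds in the signature, Theorem A is false (Example 1). The missing condition is exactly the CEP, by the following general result. A variety is *filtral* if it is semisimple and has equationally definable principal congruences.

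**Theorem C.** *Let $\mathcal V$ be a semisimple congruence distributive variety of finite type. Assume that*

- *(a) $\mathcal V$ is congruence permutable, or*
- *(b) no nontrivial member of $\mathcal V$ has a one-element subalgebra.*

*Then $\mathcal V$ is filtral if and only if it has the CEP. In particular, a variety of finite type is a discriminator variety if and only if it is arithmetical, semisimple, and has the CEP.*

The classical characterization of discriminator varieties [2, 6] assumes equationally definable principal congruences, which is much stronger than the CEP. For finitely generated varieties, the last statement of Theorem C goes back to Pixley's work on quasiprimal algebras [13].

Theorem C gives one proof of the discriminator theorems of [9, 10, 15], since the classes treated there are arithmetical and have the CEP. It also applies to commutative residuated lattices without bounds. Section 6 shows that the CEP, finite type, and the assumption "(a) or (b)" are all needed.

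**Method.** The key idea of [11] is that semisimplicity is an infinitary law of the excluded middle: whatever follows from $\varphi$ and from each of its possible negations holds outright. One applies this law to a generic element, with a derivation of freely chosen depth for each negation, and then uses compactness.

Without a local deduction theorem, the negations contain parameters, and these may depend on the generic element itself. In Section 3 we remove that dependence by monotonicity and then diagonalize over all negations. In Section 5 we combine the same scheme with estimates on the depth of congruence generation, in the style of Baker [1].

## 2. Conventions and quoted facts

We write $\Delta$ and $\nabla$ for the least and greatest congruences, and $\mathrm{Cg}$ for congruence generation. A *maximal* congruence is a maximal proper one. A pair $(a,b)$ is *nontrivial* if $a\ne b$. In a member of a semisimple variety, every nontrivial pair is omitted by some maximal congruence.

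A variety is *arithmetical* if it is congruence distributive and congruence permutable. It then has a majority term and a Mal'tsev term $m$, satisfying $m(x,y,y)\approx x\approx m(y,y,x)$. In the presence of a Mal'tsev term,
$$\mathrm{Cg}(a,b)=\{(p(a),p(b)): p\text{ a unary polynomial}\}.$$
See [3] for this background. In a discriminator variety, the simple algebras are closed under nontrivial subalgebras and ultraproducts.

For Theorem C we use two standard facts [2, 5, 6]; see also [4].

- **(F1)** A variety is filtral if and only if it is congruence distributive, semisimple, and its class of simple or trivial members is closed under subalgebras and ultraproducts. Filtral varieties have the CEP.
- **(F2)** The discriminator varieties are exactly the congruence permutable filtral varieties.

A *residuated lattice* $(A,\wedge,\vee,\cdot,\backslash,/,1)$ is a lattice and a monoid in which
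$$xy\le z\iff y\le x\backslash z\iff x\le z/y .$$
It is *integral* if $1$ is its greatest element. It is *bounded* if its signature includes constants $\bot,\top$ for the least and greatest elements.

We use the following facts from [7]. Residuated lattices form an arithmetical variety, and their congruences are determined by the class of $1$. Multiplication distributes over joins. Each basic operation is isotone or antitone in each argument. If $e\le1$ is idempotent and commutes with every element, then
$$s\equiv_e t\iff es=et$$
defines a congruence.

In a bounded residuated lattice put $\neg x=1\wedge(x\backslash\bot)$. This operation is antitone, and
$$x\cdot\neg x=\bot,\qquad \neg1=\bot,\qquad\neg\bot=1,\qquad x\bot=\bot x=\bot .$$

## 3. Proof of Theorem A

Let $\mathcal V$ be a semisimple variety as in Theorem A. Its signature is countable, and the additional unary operations are isotone.

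Fix a countable algebra $B\in\mathcal V$. A *$B$-term* is a term with constants from $B$. It can be evaluated in every extension of $B$ in $\mathcal V$. Let $P$ be the countable set of unary $B$-terms $\gamma$ such that

- $\gamma(1)=1$, and
- in every extension of $B$ in $\mathcal V$, the map $\gamma$ is isotone and satisfies $\gamma(z)\le z\wedge1$.

The elements $\neg\gamma(q)$, for $\gamma\in P$, will serve as the negations of $q$.

**Lemma 1.** *Let $C\in\mathcal V$ be an extension of $B$ generated by $B\cup\{q\}$, where $q\le1$. Let $\theta$ be a maximal congruence of $C$ omitting $(q,1)$. Then $\gamma(q)\mathrel\theta\bot$ for some $\gamma\in P$.*

*Proof.* By maximality and permutability, $\theta\circ\mathrm{Cg}(q,1)=\nabla$. So there is a unary polynomial $p$ of $C$ with $p(q)\mathrel\theta\bot$ and $p(1)=1$. Since $B\cup\{q\}$ generates $C$, we can write $p(z)=s(z,q)$ for a binary $B$-term $s$. Put
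$$t(z)=m\big(s(z,z),\,s(1,z),\,1\big).$$
Then $t(1)=1$, and $t(q)=m(p(q),1,1)=p(q)$.

Call an occurrence of $z$ in $t$ *negative* if it lies within an odd number of antitone argument places. Replace the negative occurrences by a new variable $w$. The resulting $B$-term $t'(z,w)$ is isotone in $z$ and antitone in $w$, and $t(z)=t'(z,z)$. Hence
$$\gamma(z)=1\wedge z\wedge t'(z,1)$$
belongs to $P$. Since $q\le1$,
$$\gamma(q)\le t'(q,1)\le t'(q,q)=p(q).$$
Therefore $\gamma(q)\mathrel\theta\bot$. ∎

The next lemma is our form of the excluded middle: an element that follows from each of its negations is true.

**Lemma 2.** *Let $A\in\mathcal V$ extend $B$, and let $q\in A$ with $q\le1$. Suppose that for every $\gamma\in P$ there is $\delta\in P$ with $\delta(\neg\gamma(q))\le q$. Then $q=1$.*

*Proof.* Suppose $q<1$. The subalgebra generated by $B\cup\{q\}$ belongs to $\mathcal V$, so it has a maximal congruence $\theta$ omitting $(q,1)$. Take $\gamma$ from Lemma 1, and the corresponding $\delta$. Then
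$$\delta(\neg\gamma(q))\mathrel\theta\delta(\neg\bot)=1 .$$
Since $\delta(\neg\gamma(q))\le q\le1$, we get $q\mathrel\theta1$, a contradiction. ∎

**Lemma 3.** *For every $x<1$ in $B$ there are $y\in B$ and $\gamma\in P$, with $x\le y<1$, such that the image of the pair $(\gamma(y),\neg\gamma(y))$ in each simple quotient of $B$ is $(1,\bot)$ or $(\bot,1)$.*

*Proof.* We first find $y\in B$ with $x\le y<1$ and $\gamma\in P$ such that
$$y\vee\delta(\neg\gamma(y))=1\quad\text{for all }\delta\in P. \tag{1}$$

Suppose there are none. Enumerate $P$ as $\gamma_0,\gamma_1,\dots$. Starting from $y_0=x$, we can then choose $\delta_k\in P$ recursively so that
$$y_{k+1}:=y_k\vee\delta_k(\neg\gamma_k(y_k))<1 .$$
In a nonprincipal ultrapower of $B$ over $\omega$, the increasing sequence $(y_k)$ represents an element $q<1$ with $y_k\le q$ for all $k$. The map $z\mapsto\delta_k(\neg\gamma_k(z))$ is antitone, so
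$$\delta_k(\neg\gamma_k(q))\le\delta_k(\neg\gamma_k(y_k))\le y_{k+1}\le q$$
for every $k$. This contradicts Lemma 2.

Now take $y$ and $\gamma$ satisfying (1). Put $e=\gamma(y)$ and $c=\neg e$, and let $\theta$ be a maximal congruence of $B$.

If $c\mathrel\theta1$, then $e\mathrel\theta ec=\bot$.

Otherwise, apply Lemma 1 with $C=B$ and $q=c$. It gives $\delta\in P$ with $\delta(c)\mathrel\theta\bot$. By (1), $y\mathrel\theta1$. Hence $e\mathrel\theta1$ and $c\mathrel\theta\bot$. ∎

Call $(e,c)$ a *splitting pair* if
$$e\vee c=1,\qquad e\top c=c\top e=\bot . \tag{2}$$
If there are additional unary operations, we also require, for both $u=e\top$ and $u=c\top$, that
$$f(\top)\wedge u\le f(u),\qquad g(u)\le g(\bot)\vee u \tag{3}$$
for each additional meet-preserving operation $f$ and each additional join-preserving operation $g$. These conditions form a finite set of equations. The pairs $(1,\bot)$ and $(\bot,1)$ always satisfy them.

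**Lemma 4.** *In a subdirectly irreducible member of $\mathcal V$, the only splitting pairs are $(1,\bot)$ and $(\bot,1)$.*

*Proof.* Let $(e,c)$ be a splitting pair. By (2), $esc=cse=\bot$ for every $s$. Therefore
$$es=es(e\vee c)=ese=(e\vee c)se=se .$$
Taking $s=1$ gives $e=e^2$. So $\equiv_e$ is a congruence of the residuated lattice reduct, and so is $\equiv_c$ by symmetry.

We check that these congruences respect any additional operations. From $s=es\vee cs$ and $ec=ce=\bot$ we obtain
$$es=s\wedge e\top,\qquad s\vee c\top=es\vee c\top,\qquad e(s\vee c\top)=es .$$
Thus $s\equiv_e t$ is equivalent to $s\wedge e\top=t\wedge e\top$, and also to $s\vee c\top=t\vee c\top$. By (3),
$$f(s)\wedge e\top=f(s\wedge e\top)\wedge e\top,\qquad g(s)\vee c\top=g(s\vee c\top)\vee c\top .$$
So $\equiv_e$ respects $f$ and $g$, and likewise for $\equiv_c$.

Since $s=es\vee cs$, the congruences $\equiv_e$ and $\equiv_c$ intersect in $\Delta$. One of them is therefore $\Delta$. As $e\equiv_e1$ and $c\equiv_c1$, either $e=1$ or $c=1$. The other element is then $\bot$, because $ec=\bot$. ∎

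**Proof of Theorem A.** Only the implication from semisimple to discriminator needs proof. Let $T$ be the countable set of unary terms $t$ such that $\mathcal V\models t(1)\approx1$.

*Claim. If $U$ is an ultraproduct of simple members of $\mathcal V$ and $x<1$ in $U$, then $t(x)=\bot$ for some $t\in T$.*

Let $B$ be the subalgebra of $U$ generated by $x$, and take $y,\gamma$ from Lemma 3. Since $B$ is a subdirect product of simple algebras, $(\gamma(y),\neg\gamma(y))$ is a splitting pair in $B$. It is then a splitting pair in $U$. This step uses that $\bot$ and $\top$ are constants.

By Lemma 4 and Łoś's theorem, $\gamma(y)\in\{1,\bot\}$. But $\gamma(y)\le y<1$, so $\gamma(x)\le\gamma(y)=\bot$.

Since $x$ generates $B$, we have $\gamma(z)=s(z,x)$ for a binary term $s$. The term $t(z)=m(s(z,z),s(1,z),1)$ belongs to $T$, and $t(x)=m(\bot,1,1)=\bot$. This proves the claim.

Enumerate $T$ as $t_0,t_1,\dots$. There is an $n$ such that, for every simple $S\in\mathcal V$ and every $x<1$ in $S$, some $i\le n$ has $t_i(x)=\bot$. Otherwise an ultraproduct of counterexamples, one for each $n$, would contradict the claim.

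Put $D=t_0\wedge\dots\wedge t_n$. In every simple member of $\mathcal V$,
$$D(1)=1,\qquad D(x)=\bot\ \text{ for all }x<1 .$$
Hence $w(x,y)=D\big(1\wedge(x\backslash y)\wedge(y\backslash x)\big)$ equals $1$ if $x=y$, and equals $\bot$ otherwise. Therefore
$$d(x,y,z)=\big(w(x,y)\cdot z\big)\vee\big((\neg w(x,y))\cdot x\big)$$
is a discriminator term on every subdirectly irreducible member of $\mathcal V$. ∎

## 4. Proof of Theorem B

Here $\top=1$ and $\bot=0$. The operation $\Box$ is isotone, with $\Box x\le x$ and $\Box1=1$.

**The equations are sufficient.** Let $S$ be a subdirectly irreducible algebra satisfying them, and let $x<1$ in $S$. Put $e=\Box^nx$ and $c=\neg e$.

The first equation gives $\Box e=e$. The second, applied to $e$, then gives $e\vee c=1$. We have $ec=0$. Also $e=\Box e\le\neg\neg e=\neg c$, so $ce=0$. Thus $(e,c)$ is a splitting pair.

The proof of Lemma 4 did not use semisimplicity, so $e\in\{0,1\}$. Since $e\le x<1$, we get $\Box^nx=0$. Hence $\Box^n$ has the properties of the term $D$ above, and the variety is a discriminator variety.

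**The equations are necessary.** Let $\mathcal V$ be semisimple. By Theorem A, its simple members are closed under subalgebras and ultraproducts. Let $S\in\mathcal V$ be simple and let $x<1$ in $S$. We show that $\Box^nx=0$ for some $n$.

Suppose not, and put
$$G=\{g\in S: g\ge\Box^nx\text{ for some }n\}.$$
This is an upset containing $x$ and $1$ but not $0$. It is closed under meets, products, $\neg\neg$ and ${\sim}{\sim}$.

If $ga=0$, then $a\le\neg g$, so $a\cdot\neg\neg g=0$. Symmetrically, $ag=0$ implies $({\sim}{\sim}g)\cdot a=0$. We may therefore define
$$J=\{a: ga=0\text{ for some }g\in G\}=\{a: ag=0\text{ for some }g\in G\}.$$
This is a lattice ideal disjoint from $G$. By integrality, a product with a factor in $J$ lies in $J$. For the residuals, let $g\in G$, $a\in J$ and $s\in S$, and choose $h,h'\in G$ with $ha=ah'=0$. Then:

- $s\backslash g$ and $g/s$ lie above $g$, so they belong to $G$;
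- $a\backslash s\ge h'$ and $s/a\ge h$, so these belong to $G$;
- $hg(g\backslash a)=0$ and $(a/g)gh'=0$, so $g\backslash a$ and $a/g$ belong to $J$.

Hence $G\cup J$ is a subalgebra of $S$. Sending $G$ to $1$ and $J$ to $0$ is a homomorphism from it onto the two-element Boolean algebra. This homomorphism identifies $x$ with $1$, so the subalgebra is not simple, a contradiction.

Because the simple members are closed under ultraproducts, a single $n$ works for all $S$ and all $x<1$. Both equations then hold in every simple member, and hence in $\mathcal V$. ∎

In the commutative case $\Box x=x^2$, and the second equation becomes Kowalski's equation $x\vee\neg x^k\approx1$ with $k=2^n$.

## 5. Proof of Theorem C

Throughout this section, $\mathcal V$ is a semisimple congruence distributive variety of finite type. In case (a), we add a Mal'tsev term $m$ and a majority term $\mathrm{maj}$ to the basic operations. This changes neither congruences nor subalgebras.

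### 5.1. Congruence generation in bounded depth

A *basic translation* is a unary map obtained from a basic operation by fixing all arguments but one. For $X\subseteq A^2$ put
$$C(X)=X\cup\Delta\cup X^{-1}\cup(X\circ X)\cup\{(p(a),p(b)):(a,b)\in X,\ p\text{ a basic translation}\}.$$
Let $C^n$ be the $n$-th iterate of $C$, so that $\mathrm{Cg}(X)=\bigcup_nC^n(X)$. Since the type is finite, $C^n(X)$ is uniformly first-order definable in the structure $(A,X)$. This justifies the uses of compactness below.

We identify a pair with the corresponding singleton relation, and write
$$X\perp_nY\quad\text{if}\quad C^n(X)\cap C^n(Y)\subseteq\Delta .$$
If $X\perp_{n+r}Y$ and $X'\subseteq C^r(X)$, then $X'\perp_nY$.

**Lemma 5.** *For each $n$ there is $\rho(n)$ with the following property. For all $A\in\mathcal V$, all $X,Y\subseteq A^2$ and every congruence $\theta$ of $A$, if $X\perp_{\rho(n)}Y$ in $A$, then $X/\theta\perp_nY/\theta$ in $A/\theta$.*

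*Proof.* Otherwise compactness gives $(A,X,Y,\theta)$ such that $\mathrm{Cg}(X)\cap\mathrm{Cg}(Y)=\Delta$ but $X/\theta\perp_nY/\theta$ fails. This is impossible, since distributivity gives
$$(\mathrm{Cg}(X)\vee\theta)\cap(\mathrm{Cg}(Y)\vee\theta)=\theta .\qquad∎$$

Call a simple algebra *wide* if it has a nontrivial pair $e$ such that, for every $n$, some nontrivial pair $g$ satisfies $g\perp_ne$. In a simple algebra, each finite relation lies in some $C^r(e)$. So a wide algebra has the following property.

> **(W)** For every finite relation $X$ and every $n$, there is a nontrivial pair $g$ with $g\perp_nX$.

**Lemma 6.** *If no simple member of $\mathcal V$ is wide, then there is $R$ such that, for all pairs $e,f$ in any member of $\mathcal V$,*
$$e\perp_Rf\implies\mathrm{Cg}(e)\cap\mathrm{Cg}(f)=\Delta .$$

*Proof.* Suppose not. Then there are pairs $e,f$ in members of $\mathcal V$ for which
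$$L=\min\{i+j: C^i(e)\cap C^j(f)\not\subseteq\Delta\}$$
is finite and arbitrarily large. Take $i,j$ attaining the minimum, where by symmetry $i\ge L/2$. Choose a nontrivial $g\in C^i(e)\cap C^j(f)$.

For $2k+1\le i$, put $X_k=C^{i-2k-1}(e)$. Then
$$g\in C^{2k+1}(X_k)\qquad\text{and}\qquad X_k\perp_kg . \tag{4}$$
The second assertion follows from the minimality of $L$, because
$$C^k(X_k)\cap C^k(g)\subseteq C^{i-k-1}(e)\cap C^{j+k}(f).$$

By compactness, some $A\in\mathcal V$ has a nontrivial pair $g$ and relations $X_k$ satisfying (4) for all $k\in\omega$. Let $\theta$ be a maximal congruence omitting $g$. Since $g\in\mathrm{Cg}(X_k)$, each $X_k/\theta$ contains a nontrivial pair. By Lemma 5, $X_{\rho(n)}/\theta\perp_ng/\theta$ for all $n$. So $A/\theta$ is wide, a contradiction. ∎

### 5.2. There are no wide algebras

**Lemma 7.** *In case (b), no simple member of $\mathcal V$ is wide.*

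*Proof.* For $a\in A\in\mathcal V$, let $X_a$ be the finite set of pairs $(f(a,\dots,a),a)$, where $f$ ranges over the basic operations, including constants. The quotient $A/\mathrm{Cg}(X_a)$ has a one-element subalgebra, so $\mathrm{Cg}(X_a)=\nabla$. By compactness, there is $r$ such that $C^r(X_a)=A^2$ for all $A$ and $a$. Thus (W) fails for $X=X_a$ and $n=r$. ∎

**Lemma 8.** *In case (a), there are a function $\tau\colon\omega\to\omega$ and a number $\kappa$ such that the following hold in every $A\in\mathcal V$.*

1. *If $h\in C^s(g)$ is nontrivial, then $C^1(g)\cap C^{\tau(s)}(h)$ contains a nontrivial pair.*
2. *If $h\in C^1((a,b))$ is nontrivial and $o,u\in A$, then $C^\kappa(h)\cap C^\kappa((o,t))$ contains a nontrivial pair for some $t\in\{u,\ m(u,o,a),\ m(u,o,b)\}$.*

*Proof.* (1) By compactness, it suffices to find a nontrivial pair in $C^1(g)\cap\mathrm{Cg}(h)$. Write $g=(a,b)$, and let $\theta$ be a maximal congruence omitting $h$. Then $\theta$ also omits $g$.

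Since $\theta\circ\mathrm{Cg}(h)=\nabla$, there is $u$ with $a\mathrel\theta u$ and $(u,b)\in\mathrm{Cg}(h)$. Put $v=\mathrm{maj}(a,u,b)$. Then $v\mathrel\theta a$, so $v\ne b$. The pair $(v,b)$ lies in $\mathrm{Cg}(h)$. It also lies in $C^1(g)$, being the image of $g$ under $z\mapsto\mathrm{maj}(z,u,b)$.

(2) Modulo the join of the three congruences $\mathrm{Cg}(o,t)$ we have $u\equiv o$, and hence
$$a\equiv m(u,o,a)\equiv o\equiv m(u,o,b)\equiv b .$$
So this join contains $h$. By distributivity, $\mathrm{Cg}(h)$ meets one of the three congruences nontrivially. Compactness gives a uniform $\kappa$. ∎

**Lemma 9.** *In case (a), no simple member of $\mathcal V$ is wide.*

*Proof.* Suppose $S$ is wide, and fix $o\in S$. Using (W), choose nontrivial pairs $g_k=(a_k,b_k)$ recursively so that
$$g_k\perp_{\rho(2k)+\kappa+1}E_k,\qquad\text{where }E_k=\{(o,a_i),(o,b_i):i<k\}. \tag{5}$$
By simplicity, $g_{k+1}\in C^{s_k}(g_k)$ for some $s_k$. Put $l_k=\tau(s_k+\kappa+1)+\kappa$.

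Consider the following conditions on nontrivial pairs $h_k$ and elements $t_k$:
$$h_k\in C^{\kappa+1}(g_k)\cap C^\kappa((o,t_k)), \tag{6}$$
$$h_k\in C^{l_k}(h_{k+1}), \tag{7}$$
$$t_k\in\{t_{k+1},\ m(t_{k+1},o,a_k),\ m(t_{k+1},o,b_k)\}. \tag{8}$$

*These conditions are finitely satisfiable in $S$.* Fix $N$, put $t_{N+1}=o$, and work downwards from $k=N$ to $k=0$. At stage $k$, first choose a nontrivial $h\in C^1(g_k)$ as follows.

- If $k=N$, take $h=g_N$.
- If $k<N$, then $h_{k+1}\in C^{s_k+\kappa+1}(g_k)$. Lemma 8(1) gives a nontrivial $h\in C^1(g_k)\cap C^{l_k-\kappa}(h_{k+1})$.

Now apply Lemma 8(2) with $(a,b)=g_k$ and $u=t_{k+1}$. It gives $t_k$ satisfying (8) and a nontrivial $h_k\in C^\kappa(h)\cap C^\kappa((o,t_k))$. Then (6) holds, and so does (7) when $k<N$.

By compactness, some elementary extension $A$ of $S$ contains nontrivial pairs $h_k$ and elements $t_k$ satisfying (6)–(8) for all $k\in\omega$. Condition (5) persists in $A$. Together with (6), it gives $h_k\perp_{\rho(2k)}E_k$.

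Let $\theta$ be a maximal congruence of $A$ omitting $h_0$. We now work in the simple algebra $A/\theta$, keeping the same names for images. By (7), every $h_k$ is still nontrivial. By Lemma 5,
$$h_k\perp_{2k}E_k\quad\text{for all }k. \tag{9}$$

By (6), $g_0$ is nontrivial, so $\mathrm{Cg}(E_1)=\nabla$. Choose $r\ge2$ with $(o,t_0)\in C^r(E_1)$.

By (8), the pair $(t_{k+1},t_k)$ is either trivial or the image of $(o,a_k)$ or $(o,b_k)$ under $z\mapsto m(t_{k+1},o,z)$. Hence $(t_k,t_{k+1})\in C^2(E_{k+1})$. By induction,
$$(o,t_k)\in C^{r+k}(E_k)\quad\text{for all }k\ge1 .$$
So (6) gives $h_k\in C^{r+k+\kappa}(E_k)$. For $k\ge r+\kappa$ this contradicts (9), since $h_k$ is nontrivial. ∎

### 5.3. Completion of the proof

Filtral varieties have the CEP by (F1). Conversely, assume that $\mathcal V$ has the CEP. Then nontrivial subalgebras of simple members are simple. By (F1), it remains to show that every ultraproduct $U$ of simple members is simple.

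Lemmas 7 and 9 allow us to take $R$ as in Lemma 6. In a simple member of $\mathcal V$, no two nontrivial pairs $e,f$ satisfy $e\perp_Rf$. By Łoś's theorem, the same is true in $U$.

Let $B$ be a nontrivial countable subalgebra of $U$. List its nontrivial pairs as $e_0,e_1,\dots$, allowing repetitions. Given $N$, put $h_N=e_N$, and for $k=N-1,\dots,0$ choose in $U$ a nontrivial pair
$$h_k\in C^R(e_k)\cap C^R(h_{k+1}).$$
Then $h_0\in C^{(k+1)R}(e_k)$ for all $k\le N$.

These bounds do not depend on $N$. By compactness, some elementary extension $U'$ of $U$ has a nontrivial pair $h$ lying in every $\mathrm{Cg}^{U'}(e_k)$. A maximal congruence $\theta$ of $U'$ omitting $h$ omits every $e_k$. So $B$ embeds in the simple algebra $U'/\theta$, and is therefore simple.

Finally, let $a,b,c,d\in U$ with $a\ne b$. The subalgebra they generate is countable and nontrivial, hence simple. Thus $(c,d)\in\mathrm{Cg}^U(a,b)$, and $U$ is simple.

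So $\mathcal V$ is filtral. The last statement of Theorem C now follows from (F1) and (F2). ∎

## 6. The hypotheses are needed

**Example 1: the bounds in Theorem A, and the CEP in Theorem C.** Let $H$ be the four-element Boolean lattice, with top $1$ and bottom $b$. Let $S$ be the eight-element lattice obtained by placing a copy $\overline H=\{\bar h:h\in H\}$ entirely below $H$. Its least element is $\bar b$. For $h,k\in H$ define
$$h\cdot k=h\wedge k,\qquad h\cdot\bar k=\bar k,\qquad \bar k\cdot h=\overline{k\wedge h},\qquad \bar h\cdot\bar k=\bar b .$$
This multiplication is associative, has unit $1$ and zero $\bar b$, and distributes over binary joins. As $S$ is finite, it is an integral residuated lattice. We consider it without a constant for $\bar b$. Its idempotents are $\bar b$ and the elements of $H$.

Let $K$ be a subalgebra of $S$. If $K\subseteq H$, then $K$ is a generalized Boolean algebra, and its subdirectly irreducible quotients have two elements.

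Otherwise $K$ contains a barred element, and hence its square $\bar b$. Suppose $h\in K\cap H$ with $h\ne1$, and let $k\ne b$ be the complement of $h$ in $H$. Then $\bar k=\bar b/h$ belongs to $K$, and
$$h\bar k=\bar k\ne\bar b=\bar kh .$$
So the only central idempotents of $K$ are $1$ and $\bar b$. In a finite integral residuated lattice, the least element of the class of $1$ under any congruence is a central idempotent. Hence $K$ is simple.

By Jónsson's lemma, every subdirectly irreducible algebra in the variety generated by $S$ is a quotient of a subalgebra of $S$. This variety is therefore semisimple. It is not a discriminator variety, because the simple algebra $S$ has the non-simple subalgebra $H$. Interpreting the constant $0$ as $1$ gives the same conclusion for FL-algebras without bounds.

If instead we name $\bar b$ by $0$, all subalgebras become simple, and we obtain a semisimple variety of $\mathrm{FL_w}$-algebras. In $S$ we have $b\vee\neg b^n=b\vee{\sim}b^n=b$ for all $n\ge1$. So Kowalski's equations cannot replace those of Theorem B.

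**Example 2: finite type.** For $i\in\omega$, let $S_i$ be the four-element Boolean algebra with operators $f_j$, $j\in\omega$, defined as follows. The operator $f_i$ fixes $0$ and sends every other element to $1$. For $j\ne i$, the operator $f_j$ is the identity.

An ultraproduct of these algebras is isomorphic either to some $S_i$ or to the non-simple four-element algebra in which every $f_j$ is the identity. By Jónsson's lemma, the subdirectly irreducible members of the generated variety are the $S_i$ and the two-element algebra. These are all simple.

Like every variety of modal algebras, this variety is arithmetical and has the CEP. Its simple members are not closed under ultraproducts, so it is not filtral. Thus Theorem C needs finite type, and Theorem A needs the number of additional unary operations to be finite.

**Example 3: the assumption "(a) or (b)".** Let $S=\mathbb Z\cup\{\top\}$. Put $x\to y=\top$ if $x=y$, and $x\to y=y$ otherwise. This is an implication algebra. Add as operations the automorphism $n\mapsto n+1$, fixing $\top$, and its inverse.

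Implication algebras are congruence distributive and 3-permutable [12], and they have the CEP. The variety generated by $S$ inherits these properties. For the CEP, note that a congruence of the reduct generated by an automorphism-invariant relation is itself invariant.

A subalgebra of an ultrapower of $S$ consists of $\top$ and a set of orbits isomorphic to $\mathbb Z$. Its congruences are exactly the relations that collapse a union of orbits to $\top$. By Jónsson's lemma, the simple algebra $S$ is the only subdirectly irreducible member of the variety, up to isomorphism. So the variety is semisimple.

A proper ultrapower of $S$ has more than one orbit and is not simple. Hence the variety is not filtral. In particular, permutability in (a) cannot be weakened to 3-permutability.
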